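\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Completeness and excess of the Airy$_\beta$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Airy$_\beta$ process describes the extreme eigenvalues of large random
matrices. Up to sign, it is the spectrum $\Lambda$ of the stochastic Airy
operator. We prove that, for every $\beta>0$, the translates
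$\Ai(x-\lambda)$, $\lambda\in\Lambda$, are almost surely complete in
$L^2(0,\infty)$, and we determine exactly how many of them can be removed
without losing completeness. This number is $2$, $1$ and $0$ for the
orthogonal, unitary and symplectic ensembles, respectively. The system is
complete and minimal if and only if $\beta>8/3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Airy space and the Airy$_\beta$ process}
The Fourier transform of the Airy function is unimodular, so the transform
\[
 \mathcal Af(z)=\int_\R f(x)\Ai(x-z)\,dx
\]
is unitary on $L^2(\R)$. The \emph{Airy space} is
$\mathcal H=\mathcal A(L^2(0,\infty))$. It is a de Branges space of entire
functions, and on the real line its reproducing kernel is
\begin{equation}\label{kernel}
 \int_0^\infty \Ai(x-\lambda)\Ai(x-\mu)\,dx .
\end{equation}
Thus a real sequence $\Gamma$ is a uniqueness set for $\mathcal H$ exactly when
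the system
\[
 \mathcal S(\Gamma)=\{\Ai(\cdot-\lambda):\lambda\in\Gamma\}
\]
is complete in $L^2(0,\infty)$.

For $\beta>0$, the stochastic Airy operator is
\[
 H_\beta=-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}\,(\text{white noise})
\]
on $(0,\infty)$, with the Dirichlet condition at $0$. We use the following
facts, due to Ram\'irez, Rider and Vir\'ag \cite{RRV} and to Minami \cite{Mi}.
Almost surely, $H_\beta$ is a self-adjoint generalised Sturm--Liouville
operator, in the limit point case at infinity, and its spectrum $\Lambda$ is
discrete and bounded below. The set $-\Lambda$ is the Airy$_\beta$ process, that
is, the scaling limit of the largest eigenvalues of the Gaussian
$\beta$-ensemble. For $\beta=2$, the process $\Lambda$ is determinantal with
kernel \eqref{kernel}.

\subsection{Completeness of random systems of kernels}
To leading order, $\Lambda$ has the same density as the zeros of
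$\Ai(-\lambda)$, and these zeros give an orthogonal basis. At this critical
density, the relevant quantity is the following.

\begin{definition}
A system of vectors has \emph{excess} $k$ if it is complete after the removal
of any $k$ vectors, and incomplete after the removal of any $k+1$ vectors.
\end{definition}

In particular, excess zero means that the system is complete and minimal.

Ghosh \cite{Gh} proved that the sine process is almost surely a uniqueness set
for the Paley--Wiener space. Bufetov, Qiu and Shamov \cite{BQS} extended this to
all determinantal processes given by reproducing kernels, as conjectured by
Lyons and Peres. Their theorem shows that $\mathcal S(\Lambda)$ is complete for
$\beta=2$. Bufetov \cite{Bu} then found that the sine process has excess one, by
relating the growth of its canonical product to Gaussian multiplicative chaos.

This leaves the corresponding problem at the edge of the spectrum. We are not
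aware of a published determination of the excess of $\mathcal S(\Lambda)$, nor
of a proof of its completeness for $\beta\ne2$, where there is no determinantal
structure.

\subsection{Main results}
Set
\begin{equation}\label{kappa}
 \kappa=\kappa(\beta)=
 \begin{cases}
 \dfrac14+\dfrac2\beta, & \beta\ge2,\\[2ex]
 \dfrac1{2\beta}+\dfrac3{\sqrt{2\beta}}-\dfrac12, & 0<\beta\le 2.
 \end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $\beta>0$. Almost surely, $\mathcal S(\Lambda)$ is complete in
$L^2(0,\infty)$ and has excess $\lfloor\kappa\rfloor$. More precisely, for every
finite set $\Sigma\subset\Lambda$, the orthogonal complement of
$\mathcal S(\Lambda\setminus\Sigma)$ has dimension
$\max\{0,\#\Sigma-\lfloor\kappa\rfloor\}$.
\end{theorem}

The excess is therefore $2$, $1$ and $0$ for $\beta=1$, $2$ and $4$, and it
vanishes if and only if $\beta>8/3$. No other half-line gives a finite excess.

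\begin{corollary}\label{halflines}
Almost surely the following holds. If $x_0>0$, then $\mathcal S(\Lambda)$ is
complete in $L^2(x_0,\infty)$ after the removal of any finite number of
vectors. If $x_0<0$, then its orthogonal complement in $L^2(x_0,\infty)$ has
infinite dimension.
\end{corollary}

Both statements follow from estimates for an entire function $\zeta$ with zero
set $\Lambda$, which we construct in Section \ref{sec3}. It is a version of the
stochastic Airy function of Lambert and Paquette \cite{LP}.

\begin{theorem}\label{growth}
Almost surely, the integral
\[
 \int_\R |\zeta(\lambda)|^2(1+|\lambda|)^{-2s}\,d\lambda
\]
is finite for $s>\kappa$ and infinite for $s\le\kappa$.
\end{theorem}

Informally, the exponent arises as follows. On $[R,2R]$ the function $\zeta$
oscillates about $R^{3/2}$ times, and its amplitude is
$R^{-1/4+1/(2\beta)}$ times the exponential of a logarithmically correlated
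field of variance $\frac3{2\beta}\log R$. Two thirds of this variance are
produced before the turning point of the eigenvalue equation, and one third
after it. For $\beta<2$ the integral is dominated by the maxima of the field,
which accounts for the two cases in \eqref{kappa}.

The reduction of the excess to the growth of a generating function is
classical, and its combination with multiplicative chaos is due to Bufetov
\cite{Bu}. The separation into regimes at the turning point appears in
\cite{LP}, and our polar coordinates are modified Pr\"ufer variables, see
\cite{KLS}. The lower bound is a second moment argument with barriers. This
method goes back to Bramson \cite{Br} and Kesten \cite{Ke}, and it was applied
to $\beta$-ensembles in \cite{CMN,HP}. To pass from integral to pointwise
bounds we use subharmonicity on discs whose radius is the local spacing of the
zeros, as in \cite[Section 2.2]{MNO}.

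\subsection{Outline of the paper}
Section \ref{sec2} describes the Airy space by a growth condition and estimates
solutions on the two sides of the turning point. In Section \ref{sec3} we
construct $\zeta$, together with a family of weights which detect its large
values. In Section \ref{sec4} we prove the two halves of Theorem \ref{growth},
and deduce Theorem \ref{main} and Corollary \ref{halflines}.

\section{Preliminaries}\label{sec2}

We write $f\lesssim g$ for $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$.
Constants may depend on $\beta$, and in almost sure statements they may be
random. For a number $z$ we put $\br z=1+|z|$. For martingales, $\br X$ and
$\br{X,X'}$ denote the usual brackets.

The parameter $R$ always runs through large powers of $2$, and $L=L(R)$ is the
least power of $2$ exceeding $\exp((\log R)^{2/5})$. Note that
$\sum_R1/L<\infty$. An event depending on $R$ is \emph{negligible} if its
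probability is $O(R^{-m})$ for every $m$, uniformly in the spectral parameters
involved.

\subsection{Airy functions and the Airy space}
Put
\[
 a(z)=\sqrt\pi\Ai(-z),\qquad b(z)=\sqrt\pi\Bi(-z),\qquad
 h(z)=-\tfrac23\Re(-z)^{3/2},
\]
with the principal branch. Then $a$ and $b$ solve $u''=-zu$, and $a'b-ab'=1$.
The function $h$ vanishes on $[0,\infty)$ and is harmonic elsewhere. It
satisfies $|\nabla h|=|z|^{1/2}$, and it is non-decreasing on horizontal lines,
since $\partial_xh=\Re\sqrt{-z}$.

We need three standard facts \cite[Sections 9.2, 9.7--9.9]{DLMF}. First,
\begin{equation}\label{A1}
 |a(z)|\lesssim\br z^{-1/4}e^{h(z)}\quad(z\in\C),\qquad
 |b(z)\pm ia(z)|\lesssim \br z^{-1/4}e^{-h(z)}\quad(\pm\Im z\ge0).
\end{equation}
Second, for $|\arg(-z)|\le\pi/4$ and $|z|\ge1/2$,
\begin{equation}\label{A2}
 |a|\simeq|z|^{-1/4}e^{h},\qquad |b|\simeq|z|^{-1/4}e^{-h},\qquad
 g:=ab=\frac{1+O(|z|^{-3/2})}{2\sqrt{-z}}.
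\end{equation}
Third, for real $r\ge-1$ we have $b+ia=Me^{i\vartheta}$, where
\begin{equation}\label{A3}
 \vartheta'=M^{-2},\qquad M^2\simeq\br r^{-1/2},\qquad
 M^2=r^{-1/2}+O(r^{-2})\quad(r\ge1).
\end{equation}

\begin{lemma}\label{PW}
An entire function $F$ belongs to $\mathcal H$ if and only if $F\in L^2(\R)$
and $|F(z)|\lesssim\br z^Ce^{h(z)}$ for some $C$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{A1} and the Cauchy--Schwarz inequality. Indeed,
$h(z-x)\le h(z)$ for $x\ge0$, and $h(z-x)\le h(z)-x$ once $x$ exceeds a large
multiple of $\br z$.

Conversely, write $F=\mathcal Af$ with $f\in L^2(\R)$. Let
$\phi\in C_c^\infty(-\infty,0)$, and put
\[
 u_\pm(z)=\int\phi(x)(b\pm ia)(z-x)\,dx .
\]
Multiplying $u_\pm$ by $z$ amounts to replacing $\phi$ by $x\phi-\phi''$.
Since $h(z-x)\ge h(z)$ for $x<0$, we get
$|u_\pm(z)|\lesssim\br z^{-m}e^{-h(z)}$ for $\pm\Im z\ge0$ and every $m$.
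Cauchy's theorem gives $\int_\R Fu_\pm=0$. As $\mathcal A\phi$ is a multiple of
$u_+-u_-$, it follows that $\int f\phi=\int F\,\mathcal A\phi=0$. Hence $f$
vanishes on $(-\infty,0)$.
\end{proof}

\subsection{Solutions before the turning point}
Let $\sigma=2/\sqrt\beta$ and $t=-x$. The equation $H_\beta\psi=z\psi$ becomes
\begin{equation}\label{eq}
 d\psi=\psi'\,dt,\qquad d\psi'=-(t+z)\psi\,dt+\sigma\psi\,dW,
\end{equation}
where $W$ is a two-sided Brownian motion. We use the filtration generated by
the increments of $W$ before time $t$. The pair $(\psi,\psi'-\sigma W\psi)$
solves a linear ordinary differential equation with continuous coefficients.
So the transfer matrices of \eqref{eq} are defined pathwise, are invertible,
and are entire in $z$. The set $\Lambda$ consists of those $z$ for which a
non-trivial solution lies in $L^2(-\infty,0)$ and vanishes at $0$.

Write $\psi=Aa+Bb$ and $\psi'=Aa'+Bb'$, where $a$ and $b$ are evaluated at
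$r=t+z$. Then
\begin{equation}\label{AB}
 dA=\sigma\psi b\,dW,\qquad dB=-\sigma\psi a\,dW .
\end{equation}
In the region \eqref{A2} we replace $B$ by $Y=Bb/a$. This gives
$\psi=a(A+Y)$ and
\begin{equation}\label{AY}
 dA=\sigma g(A+Y)\,dW,\qquad dY=-g^{-1}Y\,dt-\sigma g(A+Y)\,dW .
\end{equation}

For an interval $I=[-S',-S]$ with $S\ge1$, let $T(I,z)$ be the matrix which
takes $(A,Y)$ at $t=-S'$ to $(A,Y)$ at $t=-S$. Put
\[
 N(I)=\exp\Big(\frac1{\sqrt\beta}\int_I\frac{dW}{\sqrt{|t|}}
      -\frac1{2\beta}\log\frac{S'}S\Big),\qquad
 \Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
We call $I$ a \emph{block} if $2S\le S'\le4S$. For blocks, $\E N(I)^p\simeq1$
for each real $p$.

\begin{lemma}\label{block}
If $I=[-S',-S]$ is a block and $|z|\le S/2$, then
\[
 \E\|T(I,z)-N(I)\Pi\|^2\lesssim S^{-3/2}+|z|^2S^{-2}.
\]
Moreover, $\E\|T([-S',t],z)\|^2\lesssim1$ for $t\in I$.
\end{lemma}

\begin{proof}
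For bounded $S$ the coefficients in \eqref{AY} are bounded and the claims are
clear. For large $S$ we have $|g|\lesssim S^{-1/2}$ and
$\Re g^{-1}\gtrsim S^{1/2}$ on $I$. Start from a unit vector $(A_0,Y_0)$.
It\^o's formula and Gronwall's inequality give $\E(|A|^2+|Y|^2)\lesssim1$, which
is the second claim. Next,
\[
 \frac d{dt}\E|Y|^2\le-c\sqrt S\,\E|Y|^2+\frac CS,\quad\text{so that}\quad
 \E|Y|^2\lesssim e^{-c\sqrt S(t+S')}+S^{-3/2}.
\]
Let $g_0=1/(2\sqrt{|t|})$ and $\Delta(t)=A(t)-A_0N([-S',t])$. Then
\[
 d\Delta=\sigma\big(g_0\Delta+(g-g_0)A+gY\big)\,dW .
\]
By \eqref{A2}, $|g-g_0|\lesssim S^{-1/2}(|z|/S+S^{-3/2})$. Another application
of Gronwall's inequality yields $\E|\Delta|^2\lesssim|z|^2S^{-2}+S^{-3/2}$.
\end{proof}

We combine blocks by means of the elementary inequality
\begin{equation}\label{prod}
 \Big\|\prod_j(\Pi+E_j)-\Pi\Big\|\le\exp\Big(\sum_j\|E_j\|\Big)-1 .
\end{equation}

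For real $z=\lambda$ we may take $r=t+\lambda$ as the time variable. Then
\eqref{eq} becomes the equation with $z=0$, driven by a translate of $W$. For
an interval $I$ of values of $r$, we denote the corresponding objects by
$T_\lambda(I)$ and $N_\lambda(I)$. If $I=[-S',-S]$ and $1\le S\le S'/2$, we cut
$I$ into blocks $I_j$ with right endpoints $-2^jS$, and set
\[
 \eps_\lambda(I)=\sum_j\|T_\lambda(I_j)/N_\lambda(I_j)-\Pi\| .
\]

\begin{lemma}\label{long}
For such $I$ and $0<q\le2$, we have
$\|T_\lambda(I)/N_\lambda(I)-\Pi\|\le e^{\eps_\lambda(I)}-1$ and
\[
 \E\eps_\lambda(I)\lesssim S^{-3/4},\qquad
 \E\|T_\lambda(I)\|^q\lesssim(S'/S)^{(q^2-q)/(2\beta)}.
\]
\end{lemma}

\begin{proof}
The first claim is \eqref{prod}. The second follows from Lemma \ref{block} and
the Cauchy--Schwarz inequality. By the triangle inequality in $L^q$, or the
subadditivity of $x^q$ if $q<1$, the same lemma gives
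\[
 \E\|T_\lambda(I_j)\|^q\le(1+C2^{-cj})\,\E N_\lambda(I_j)^q .
\]
Since the blocks are independent, we may multiply these estimates. Finally,
$\E N_\lambda(I)^q=(S'/S)^{(q^2-q)/(2\beta)}$.
\end{proof}

\subsection{Solutions after the turning point}
Consider a real, non-trivial, adapted solution with $z=\lambda\in\R$. For
$r\ge-1$, write $A+iB=\rho e^{i\varphi}$ and $\theta=\vartheta+\varphi$. Then
\[
 \psi=\rho M\sin\theta,\qquad
 d(A+iB)=(A+iB)\,\sigma M^2e^{-i\theta}\sin\theta\,dW .
\]
It\^o's formula gives
\begin{align}
 d\log\rho&=\frac{M^2}{\sqrt\beta}\sin2\theta\,dW
   +\frac{M^4}{2\beta}(1-2\cos2\theta+\cos4\theta)\,dr,\label{rho}\\
 d\varphi&=-\sigma M^2\sin^2\theta\,dW
   +\frac{\sigma^2}2M^4\sin^2\theta\sin2\theta\,dr.\label{phi}
\end{align}
In particular, by \eqref{A3},
\begin{equation}\label{theta}
 d\theta=\big(\sqrt r+O(1/r)\big)\,dr+O(r^{-1/2})\,dW,\qquad r\ge1 .
\end{equation}

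\begin{lemma}\label{osc}
Let $p$, $\omega\neq0$ and $v\ge0$ be smooth deterministic functions on an
interval $I$. Suppose that $\int_Iv\lesssim\log R$, and that the supremum and
the total variation of $p/\omega$ are $O(L^{-1/2})$. Let $\Theta$ be a real
process with
\[
 d\Theta=(\omega+O(v))\,dt+O(\sqrt v)\,dW .
\]
Then, outside a negligible event, $|\int_Jpe^{i\Theta}dt|\le L^{-1/4}$ for all
intervals $J\subset I$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $pe^{i\Theta}/(i\omega)$. It shows that the integral is
$O(L^{-1/2}\log R)$ plus the increment over $J$ of a martingale, whose real and
imaginary parts have brackets $O(L^{-1}\log R)$. By the exponential martingale
inequality, the conclusion fails with probability
$O(\exp(-cL^{1/2}/\log R))$.
\end{proof}

\begin{lemma}\label{onept}
Let $P$ be a trigonometric polynomial with mean value $P_0$. Outside a
negligible event,
\begin{equation}\label{avg}
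 \int_{r_0}^{r_1}M^4P(\theta)\,dr=P_0\log\frac{r_1}{r_0}+O(L^{-1/4}),
 \qquad L\le r_0\le r_1\le2R .
\end{equation}
Moreover, for $0<q\le2$ and $R\le r_1\le2R$,
\begin{equation}\label{mom}
 \E\big(\rho(r_1)/\rho(-1)\big)^q\le L^CR^{q/(2\beta)+q^2/(4\beta)}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{avg}, replace $M^4$ by $1/r$ and apply Lemma \ref{osc} with
$\Theta=m\theta$, $\omega=m\sqrt r$ and $p=v=1/r$, for each frequency $m\ne0$
of $P$.

Next, use \eqref{rho} to write $\log(\rho(r_1)/\rho(-1))=X+\Delta$, where $X$
is the martingale part. Both $\Delta$ and $\br X$ are always $O(\log R)$. By
\eqref{avg}, both equal $\frac1{2\beta}\log R+O(\log L)$ outside a negligible
event. That event contributes $O(1)$ to \eqref{mom}, by the Cauchy--Schwarz
inequality. On its complement we use $\E\exp(qX-q^2\br X/2)=1$.
\end{proof}

\section{Basic constructions: generating function and weights}\label{sec3}

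\subsection{The generating function}
Let $J_n=[-2^{n+1},-2^n]$. By Lemma \ref{block} and subharmonicity,
\begin{equation}\label{supz}
 \E\sup_{|z|\le\varrho}\|T(J_n,z)/N(J_n)-\Pi\|
 \lesssim2^{-3n/4}+\varrho2^{-n},\qquad \varrho\le2^{n-2}.
\end{equation}
Let $\psi_n(t,z)$ be the solution with $A=1/N([-2^n,-1])$ and $B=0$ at
$t=-2^n$. It is entire in $z$. For $m<n$, its vector $(A,Y)$ at $t=-2^m$ is
\[
 \frac1{N([-2^m,-1])}\,\frac{T(J_m,z)}{N(J_m)}\cdots
 \frac{T(J_{n-1},z)}{N(J_{n-1})}\,e_1,\qquad e_1=(1,0)^{\mathsf T}.
\]
The bounds \eqref{supz} are summable. Hence, almost surely, the $\psi_n$
converge locally uniformly to a solution $\psi(t,z)$, which is entire in $z$ and
real for real $z$. We define
\[
 \zeta(z)=\psi(0,z).
\]

The process $\mathcal B(u)=\int_{-e^u}^{-1}|t|^{-1/2}dW$ is a standard Brownian
motion. Put
\begin{equation}\label{Xi}
 \Xi_R=N([-RL,-1])
 =(RL)^{-1/(2\beta)}\exp\big(\mathcal B(\log RL)/\sqrt\beta\big).
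\end{equation}
Almost surely, $\Xi_R=R^{-1/(2\beta)+o(1)}$. Let $V_R(z)$ be the vector $(A,Y)$
of the solution $\Xi_R\psi$ at $t=-RL$. It depends only on the increments of
$W$ before that time, so $\Xi_R\psi$ is adapted for $t\ge-RL$. By \eqref{prod},
\eqref{supz} and Markov's inequality,
\begin{equation}\label{V}
 \sup_{|z|\le2R}|V_R(z)-e_1|\le\tfrac18
\end{equation}
holds with probability $1-O(1/L)$. Almost surely, it holds for all large $R$.

\begin{lemma}\label{gen}
Almost surely the following holds, for some $C$.
\begin{itemize}
\item[(a)] The zeros of $\zeta$ are simple, and they are exactly the points of
$\Lambda$.
\item[(b)] $|\zeta(z)|\lesssim\br z^Ce^{h(z)}$ for all $z\in\C$.
\item[(c)] $|\zeta(z)|\ge|z|^{-C}e^{h(z)}$ for all large $z$ with
$|\arg z|\ge\pi/4$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{V}, the solution $\psi(\cdot,z)$ is non-trivial for every $z$.
The second part of Lemma \ref{block}, subharmonicity and the Borel--Cantelli
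lemma show that $\int_{J_n}|A+Y|^2dt$ grows at most like a power of $2^n$,
locally uniformly in $z$. Since $a(t+z)$ decays faster than exponentially,
$\psi(\cdot,z)\in L^2(-\infty,0)$. In the limit point case such a solution is
unique up to a factor, so the zero set of $\zeta$ is $\Lambda$. For
$\lambda\in\Lambda$, Lagrange's identity on $[-2^n,0]$ gives, as $n\to\infty$,
\[
 \zeta(z)\psi'(0,\lambda)=(z-\lambda)\int_{-\infty}^0\psi(t,z)\psi(t,\lambda)\,dt .
\]
Therefore $\zeta'(\lambda)\ne0$.

(b) Fix $|z|\le2R$, and let $\phi$ be the solution whose vector $(A,Y)$ at
$t=-RL$ is one of the two standard basis vectors. Write $r=t+z$ and $r'=t'+z$.
By \eqref{AB},
\[
 \phi(t)=A_0a(r)+B_0b(r)
 +\sigma\int_{-RL}^t\big(a(r)b(r')-b(r)a(r')\big)\phi(t')\,dW(t').
\]
By \eqref{A2} and the monotonicity of $h$, we have
$|B_0|\lesssim\min\{1,e^{2h(r)}\}$. So the first two terms are
$O(\br r^{-1/4}e^{h(r)})$, by \eqref{A1}. In the kernel we may replace $b$ by
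$b\pm ia$, and hence the kernel is
$O(\br r^{-1/4}\br{r'}^{-1/4}e^{h(r)-h(r')})$. Consequently,
$y(t)=\br r^{1/2}e^{-2h(r)}\E|\phi(t)|^2$ satisfies
\[
 y(t)\le C+C\int_{-RL}^t\frac{y(t')}{\br{r'}}\,dt',
\]
and Gronwall's inequality gives $y(0)\le R^C$. We integrate in $z$ and use
\eqref{V} and the Borel--Cantelli lemma. Almost surely, for large $R$, the area
integral of $|\zeta|^2e^{-2h}$ over $|z|\le2R$ is at most $R^C$. The claim
follows from the mean value inequality on discs of radius $R^{-1/2}$, on which
$h$ has bounded oscillation.

(c) Apply Lemma \ref{long} with $\lambda=-R$ and $I=[-RL-R,-R]$. The variable
$\log N_\lambda(I)$ is Gaussian, with mean and variance $O(\log L)$. So, almost
surely and for large $R$, we have $N_\lambda(I)\ge1/R$ and
$\|T_\lambda(I)/N_\lambda(I)-\Pi\|\le1/8$. Together with \eqref{V}, \eqref{A2}
and $\psi=a(A+Y)$, this gives
\[
 |\zeta(-R)|\ge R^{-2}e^{h(-R)}.
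\]
By (a) and (b), the function $C\log R+h-\log|\zeta|$ is positive and harmonic in
$\{R/4<|z|<4R\}\setminus[0,\infty)$, for suitable $C$ and large $R$. Its value
at $-R$ is $O(\log R)$, and Harnack's inequality completes the proof.
\end{proof}

\subsection{The weights}\label{weights}
From now on,
\[
 q=\min\{2,\sqrt{2\beta}\},\qquad \gamma=q/\sqrt\beta\le\sqrt2,\qquad
 w=(\log R)^{1/3}.
\]
Observe that $e^{Cw}=L^{o(1)}$ for every $C$. For $\lambda\in[R,2R]$, let
$r_\lambda=t+\lambda$, and let $\theta_\lambda$ be the phase of the adapted
solution $\Xi_R\psi(\cdot,\lambda)$. Define
\[
 X_\lambda(t)=\int_{-RL}^tf_\lambda\,dW,\qquad
 f_\lambda=
 \begin{cases}
 |r_\lambda|^{-1/2}, & -R/L\le r_\lambda\le-L,\\
 M^2(r_\lambda)\sin2\theta_\lambda, & L\le r_\lambda\le R/L,\\
 0&\text{otherwise}.
 \end{cases}
\]
We take versions which are jointly measurable in $\lambda$. We always have
$\br{X_\lambda}\lesssim\log R$, and by \eqref{avg}, outside a negligible event,
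\begin{equation}\label{total}
 \br{X_\lambda}(0)=\tfrac32\log(R/L^2)+o(1).
\end{equation}

With $\xi=\gamma+i\pi/(2w)$, consider the martingales
\[
 D_\lambda=\exp\big(\gamma X_\lambda-\tfrac12\gamma^2\br{X_\lambda}\big),\qquad
 \mathcal E_\lambda=\exp\big(\xi X_\lambda-\tfrac12\xi^2\br{X_\lambda}\big).
\]
They satisfy
\[
 |\mathcal E_\lambda|=D_\lambda\,e^{\pi^2\br{X_\lambda}/(8w^2)}\le e^{Cw}D_\lambda,
 \qquad
 \arg\mathcal E_\lambda=\frac\pi{2w}\big(X_\lambda-\gamma\br{X_\lambda}\big).
\]
Let $\tau_\lambda$ be the first time at which
$|X_\lambda-\gamma\br{X_\lambda}|=w$. Then
$\Re\mathcal E_\lambda(t\wedge\tau_\lambda)$ is a non-negative martingale, which
vanishes from time $\tau_\lambda$ on. Its value at $t=0$ is our weight
$U_\lambda$, and $\E U_\lambda=1$. For $t\le\tau_\lambda$ we have
\begin{equation}\label{barrier}
 D_\lambda(t)\le\exp\big(\gamma w+\tfrac12\gamma^2\br{X_\lambda}(t)\big).
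\end{equation}
In particular the stopped martingales are bounded by $R^C$, so negligible
events may be ignored when we compute their moments.

\begin{lemma}\label{mass}
As $R\to\infty$, the average $R^{-1}\int_R^{2R}U_\lambda\,d\lambda$ tends to $1$
in probability.
\end{lemma}

\begin{proof}
It suffices to show that its second moment is at most $1+o(1)$. Let
$\lambda<\mu$, $\delta=\mu-\lambda$, and
$K=\br{X_\lambda,X_\mu}=\int f_\lambda f_\mu\,dt$.

We first estimate the three kinds of contributions to $K$. In doing so we
replace $M^2(r)$ by $r^{-1/2}$, at a total cost $O(1/L)$.

(i) \emph{The range $r_\lambda<r_\mu<0$.} This contributes nothing if
$\delta\ge R/L$. In any case, the part where $r_\mu\ge-\delta$ contributes at
most $\int_0^\delta(s\delta)^{-1/2}ds=2$.

(ii) \emph{The range $r_\lambda<0<r_\mu$.} By \eqref{theta}, Lemma \ref{osc}
applies with
\[
 \Theta=2\theta_\mu,\qquad \omega=2\sqrt{r_\mu},\qquad
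 p=|r_\lambda r_\mu|^{-1/2},\qquad v=1/r_\mu .
\]
Indeed, $p/\omega$ is a product of two monotone functions which are
$O(L^{-1/2})$.

(iii) \emph{The range $0<r_\lambda<r_\mu$.} The product of the sines is a
combination of the cosines of $\Theta_\pm=2(\theta_\mu\pm\theta_\lambda)$. We
take $\omega_\pm=2(\sqrt{r_\mu}\pm\sqrt{r_\lambda})$, $v=1/r_\lambda$, and the
same $p$. Both quotients $p/\omega_\pm$ decrease, and
\[
 \frac p{\omega_+}\le\frac p{\omega_-}
 =\frac{r_\lambda^{-1/2}+r_\mu^{-1/2}}{2\delta}\le L^{-1/2}
 \qquad\text{if }r_\lambda\ge L\max\{1,\delta^{-2}\}.
\]
So Lemma \ref{osc} applies to this part of the range.

Suppose now that $\delta\ge R/L$. Then $\sup|K|\lesssim L^{-1/4}$ outside a
negligible event. At the time $\tau=\tau_\lambda\wedge\tau_\mu\wedge0$ we have
\[
 U_\lambda U_\mu=\tfrac12\Re\big(\mathcal E_\lambda\mathcal E_\mu
   +\mathcal E_\lambda\overline{\mathcal E_\mu}\big)(\tau).
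\]
The three processes
\[
 \mathcal E_\lambda\mathcal E_\mu e^{-\xi^2K},\qquad
 \mathcal E_\lambda\overline{\mathcal E_\mu}e^{-|\xi|^2K},\qquad
 D_\lambda D_\mu e^{-\gamma^2K}
\]
are martingales of mean one. We apply optional stopping to the first two, and
use the third to bound the error made in dropping the exponential factors.
This gives
\begin{equation}\label{far}
 |\E U_\lambda U_\mu-1|\lesssim e^{Cw}L^{-1/4}=o(1).
\end{equation}

Suppose next that $\delta<R/L$. Define a deterministic time $t_*$ by
$r_\mu=-\delta$ if $\delta\ge1$, and by $r_\lambda=L\delta^{-2}$ if $\delta<1$.
If this time is positive, replace it by $0$. By (i)--(iii), \eqref{avg} and
\eqref{total}, outside a negligible event,
\[
 |K(0)-K(t_*)|\le3,\qquad
 \exp\br{X_\mu}(t_*)\lesssim\min\Big\{\frac R{L\delta},R^{3/2}\Big\}.
\]
We have
\[
 U_\lambda U_\mu\le e^{Cw}D_\mu(t_*)\cdot\frac{D_\lambda(0)D_\mu(0)}{D_\mu(t_*)}.
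\]
After multiplication by $e^{-\gamma^2(K(0)-K(t_*))}$, the last fraction is the
final value of an exponential martingale, and so has mean one. Where
$U_\mu>0$, we estimate the factor $D_\mu(t_*)$ in front of it by
\eqref{barrier}, using $\gamma^2\le2$. Thus
\[
 \E U_\lambda U_\mu\lesssim e^{Cw}\min\Big\{\frac R{L\delta},R^{3/2}\Big\}.
\]
These pairs contribute $O(e^{Cw}L^{-1}\log R)=o(1)$ to the second moment. In
view of \eqref{far}, the lemma follows.
\end{proof}

\section{Proofs of main results}\label{sec4}

By considering the two possible values of $q$, one checks that
\begin{equation}\label{ident}
 2\kappa=-1+\frac1\beta+\frac3q+\frac{3q}{2\beta}
 =\frac12+\frac1\beta+\frac{3\gamma}{\sqrt\beta}-\frac{3\gamma^2}4 .
\end{equation}

\subsection{Convergence in Theorem \ref{growth}}
Put $Z(\lambda)=\br\lambda^{1/4}e^{-h(\lambda)}|\zeta(\lambda)|$. For
$R\le|\lambda|\le2R$, let $\mathcal T_\lambda$ be the transfer matrix from
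$t=-RL$ to $t=0$. We use the coordinates $(A,Y)$ where $r<-1$, and $(A,B)$
where $r\ge-1$. By \eqref{V}, \eqref{A2} and \eqref{A3}, almost surely
\[
 Z(\lambda)\lesssim\|\mathcal T_\lambda\|/\Xi_R
\]
for large $R$. If $\lambda<0$, then Lemma \ref{long} gives
$\E\|\mathcal T_\lambda\|^q\le L^C$. If $\lambda>0$, we split
$\mathcal T_\lambda$ at $r=-1$ into two independent factors. Lemma \ref{long}
and \eqref{mom} then give
\[
 \E\|\mathcal T_\lambda\|^q\le
 L^CR^{(q^2-q)/(2\beta)}R^{q/(2\beta)+q^2/(4\beta)}=L^CR^{3q^2/(4\beta)}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{Lq}
 \int_{R\le|\lambda|\le2R}Z^q\,d\lambda\le R^{\nu+o(1)},\qquad
 \nu=1+\frac q{2\beta}+\frac{3q^2}{4\beta}.
\end{equation}

We turn this into a pointwise bound. For $\eps>0$, the function
\[
 G(z)=\zeta(z)\,e^{\frac23(-z)^{3/2}}(z+i)^{1/4-(\nu+\eps)/q}
\]
is analytic in the upper half-plane and continuous up to $\R$. It has
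polynomial growth by Lemma \ref{gen}(b), and it belongs to $L^q(\R)$ by
\eqref{Lq}. By Smirnov's theorem it lies in the Hardy space $H^q$, and
therefore $|G(z)|\lesssim(\Im z)^{-1/q}$; see \cite[Chapter II]{Ga}. Since
$\zeta$ is real on $\R$, we obtain, for $\lambda\ge2$,
\[
 |\zeta(z)|\lesssim\lambda^{(\nu+\eps)/q-1/4}|\Im z|^{-1/q}
 \qquad\text{on the circle }|z-\lambda|=\lambda^{-1/2}.
\]
Here we used that $h$ is bounded on these circles. Averaging $\log|\zeta|$ over
the circle gives $Z(\lambda)^q\lesssim\lambda^{\nu+\eps+1/2}$. As $\eps$ is
arbitrary, \eqref{Lq} and \eqref{ident} yield
\[
 \int_R^{2R}|\zeta|^2\lesssim R^{-1/2}\sup_{[R,2R]}Z^{2-q}\int_R^{2R}Z^q
 \le R^{-1+(2\nu+1)/q+o(1)}=R^{2\kappa+o(1)}.
\]
On the negative half-line $\zeta$ decays faster than exponentially, by Lemma
\ref{gen}(b). Hence the integral in Theorem \ref{growth} converges for
$s>\kappa$.

\subsection{Divergence in Theorem \ref{growth}}
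Let $\Q_\lambda$ be the probability measure with density $U_\lambda$. We show
that $\zeta(\lambda)$ is large under this measure.

\begin{lemma}\label{tilt}
There is a constant $C$ such that the event $\Omega_\lambda$ on which
\[
 \Xi_R|\zeta(\lambda)|\ge L^{-C}R^{-1/4+3\gamma/(2\sqrt\beta)}
 \qquad\text{and}\qquad U_\lambda\le L^CR^{3\gamma^2/4}
\]
satisfies $\Q_\lambda(\Omega_\lambda)\to1$, uniformly for $\lambda\in[R,2R]$.
\end{lemma}

\begin{proof}
We follow the solution $\Xi_R\psi(\cdot,\lambda)$ in the time $r=r_\lambda$.
Negligible events remain negligible under $\Q_\lambda$. The density martingale
is constant on each interval where $f_\lambda$ was defined to be zero. On these
intervals, therefore, the increments of $W$ are still Brownian and independent
of the past. For the same reason, \eqref{V} holds with $\Q_\lambda$-probability
$1-O(1/L)$.

By \eqref{total}, \eqref{barrier} and the definition of $\tau_\lambda$, outside
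a $\Q_\lambda$-negligible event we have the asserted bound for $U_\lambda$, as
well as
\begin{equation}\label{X0}
 X_\lambda(0)=\tfrac32\gamma\log R+O(\log L).
\end{equation}
Write $X_\lambda(0)=X^-+X^+$, according to the sign of $r$.

\emph{Before the turning point.} Fix a large number $S$, and let
\[
 I_1=[\lambda-RL,-R/L],\qquad I_2=[-R/L,-L],\qquad I_3=[-L,-S].
\]
Lemma \ref{long} applies to $I_1$ and $I_3$ under $\Q_\lambda$. At the right
endpoint of $I_2$, the density martingale is at most $e^{Cw}D_\lambda$. Here
$D_\lambda$ is a product of independent lognormal factors of mean one, one for
each block of $I_2$, and each moment of these factors is uniformly bounded. We
apply Lemma \ref{block} and the Cauchy--Schwarz inequality to each block
separately, and obtain
\[
 \E_{\Q_\lambda}\sum_{j=1}^3\eps_\lambda(I_j)
 \lesssim(R/L)^{-3/4}+e^{Cw}L^{-3/4}+S^{-3/4}.
\]
By \eqref{prod} and \eqref{V}, with $\Q_\lambda$-probability at least
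$1-CS^{-3/4}-o(1)$, the vector $(A,Y)$ at $r=-S$ has length at least
$\frac12N_\lambda(I_1\cup I_2\cup I_3)$. The stochastic integrals over $I_1$ and
$I_3$ which enter this quantity have variance $O(\log L)$. The transfer matrix
over $[-S,-1]$ is invertible, and its law does not depend on $R$ or $\lambda$,
so its inverse has norm at most $L$ with probability $1-o(1)$. Since $S$ is
arbitrary, we conclude that
\[
 \log\rho(-1)\ge\frac{X^-}{\sqrt\beta}-\frac1{2\beta}\log R-C\log L
\]
with $\Q_\lambda$-probability $1-o(1)$.

\emph{After the turning point.} On $[-1,L]$ and on $[R/L,\lambda]$, the drift
and the bracket in \eqref{rho} are $O(\log L)$. On $[L,R/L]$ we use \eqref{avg}.
Hence, with $\Q_\lambda$-probability $1-o(1)$,
\[
 \log\frac{\rho(\lambda)}{\rho(-1)}\ge
 \frac{X^+}{\sqrt\beta}+\frac1{2\beta}\log R-C\log L .
\]
Adding the last two inequalities and using \eqref{X0}, we get
$\rho(\lambda)\ge L^{-C}R^{3\gamma/(2\sqrt\beta)}$.

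\emph{The final phase.} We have $\Xi_R\zeta(\lambda)=\rho M\sin\theta$ at
$r=\lambda$, where $M\simeq R^{-1/4}$. It remains to prove that
$\Q_\lambda(|\sin\theta(\lambda)|<1/L)\to0$.

Let $\mathcal M$ be the martingale part of \eqref{phi} over $[R/L,\lambda]$, and
let $u=\frac3{2\beta}\log(\lambda L/R)$. By \eqref{avg}, outside a negligible
event,
\[
 \br{\mathcal M}=u+o(1),\qquad
 \varphi(\lambda)=\varphi(R/L)+\mathcal M+o(1).
\]
Fix an integer $m\ne0$. By the martingale property, the variable
\[
 \exp\big(2im(\varphi(R/L)+\mathcal M)+2m^2(\br{\mathcal M}-u)\big)
\]
has $\Q_\lambda$-expectation of modulus at most $e^{-2m^2u}=o(1)$. It is bounded
by a power of $L$, and it equals $e^{2im\varphi(\lambda)}+o(1)$ outside a
negligible event. Since $\theta-\varphi$ is deterministic, it follows that
$\E_{\Q_\lambda}e^{2im\theta(\lambda)}\to0$, uniformly in $\lambda$. Thus
$\theta(\lambda)$ is asymptotically uniform modulo $\pi$, which proves the
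claim.
\end{proof}

By Lemma \ref{tilt}, the expectation of
$R^{-1}\int_R^{2R}U_\lambda\mathbf 1_{\Omega_\lambda^c}\,d\lambda$ tends to zero.
Together with Lemma \ref{mass}, this shows that
$\int_R^{2R}U_\lambda\mathbf 1_{\Omega_\lambda}\,d\lambda\ge R/2$ with probability
tending to one. In that case, the set of $\lambda\in[R,2R]$ for which
$\Omega_\lambda$ occurs has measure at least $\frac12L^{-C}R^{1-3\gamma^2/4}$.
Using \eqref{Xi} and \eqref{ident}, we obtain
\begin{equation}\label{lower}
 R^{-2\kappa}\int_R^{2R}|\zeta|^2\ge
 L^{-C}\exp\big(-2\mathcal B(\log RL)/\sqrt\beta\big)
\end{equation}
with probability tending to one.

Choose a deterministic subsequence $R_j$ along which the probabilities of
failure are summable, and put $u_j=\log(R_jL(R_j))$. The event
\[
 \liminf_{j\to\infty}\mathcal B(u_j)/\sqrt{u_j}\le-1
\]
has positive probability by Fatou's lemma, and hence probability one by the
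zero--one law. Since $\log L=o(\sqrt{\log R})$, the right-hand side of
\eqref{lower} is almost surely unbounded along $R_j$. So the integral in
Theorem \ref{growth} diverges for $s=\kappa$, and therefore for all
$s\le\kappa$. This completes the proof of Theorem \ref{growth}. \qed

\subsection{Completeness and excess}
We work on the event of probability one where the conclusions of Lemma
\ref{gen} and Theorem \ref{growth} hold.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=\#\Sigma$ and $Q(z)=\prod_{\lambda\in\Sigma}(z-\lambda)$. The transform
$\mathcal A$ maps the orthogonal complement of
$\mathcal S(\Lambda\setminus\Sigma)$ onto the space of all $F\in\mathcal H$ which
vanish on $\Lambda\setminus\Sigma$.

For such $F$, the quotient $p=FQ/\zeta$ is entire by Lemma \ref{gen}(a). Its
order is at most $3/2$, since this is true of $F$ and of $\zeta$. By Lemmas
\ref{PW} and \ref{gen}(c), it grows at most polynomially for
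$|\arg z|\ge\pi/4$. The Phragm\'en--Lindel\"of principle extends this bound to
the remaining sector, whose opening is $\pi/2$. Hence $p$ is a polynomial.

Conversely, let $p\ne0$ be a polynomial. Then $F=p\zeta/Q$ is entire, vanishes
on $\Lambda\setminus\Sigma$, and satisfies the growth condition of Lemma
\ref{PW}. So $F\in\mathcal H$ if and only if $F\in L^2(\R)$. By Theorem
\ref{growth}, this holds if and only if $k-\deg p>\kappa$, that is,
$\deg p\le k-\lfloor\kappa\rfloor-1$. The space of such polynomials has
dimension $\max\{0,k-\lfloor\kappa\rfloor\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{halflines}]
By Lemma \ref{PW} and a translation, $\mathcal A(L^2(x_0,\infty))$ consists of
the entire functions $F\in L^2(\R)$ with $|F(z)|\lesssim\br z^Ce^{h(z-x_0)}$ for
some $C$.

Let $x_0>0$, and suppose that such a function $F$ vanishes on all but finitely
many points of $\Lambda$. Since $F\in\mathcal H$, we have $F=p\zeta/Q$ as above.
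But $h(-R-x_0)\le h(-R)-x_0\sqrt R$, and so Lemma \ref{gen}(c) forces $p=0$.

Let $x_0<0$. Integrating $\partial_xh=\Re\sqrt{-z}$, we find that
\[
 h(z-x_0)\ge h(z)+|x_0|\,|\Im\sqrt z|-|x_0|^{3/2}.
\]
Hence, for every positive integer $m$ and every polynomial $p$, the entire
function
\[
 p(z)\,\zeta(z)\Big(\frac{\sin(|x_0|\sqrt z/m)}{\sqrt z}\Big)^m
\]
satisfies the growth condition. It vanishes on $\Lambda$, and by Theorem
\ref{growth} it lies in $L^2(\R)$ when $\deg p<m/2-\kappa$. Since $m$ is
arbitrary, the orthogonal complement has infinite dimension.
\end{proof}

\end{document}
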